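\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[Short proofs of nilpotency criteria]
{Short proofs of the nilpotency criteria for $p$-local finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pcom}{^\wedge_p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
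\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Cantarero, Scherer and Viruel extended the $p$-nilpotency criteria of
Atiyah, Brunetti, Frobenius, Quillen, Stammbach and Tate to $p$-local
finite groups. We give a short proof of their whole list. The criteria
in low degrees come from one evaluation of the classical transfer, and
the other cohomological criteria from restricting characteristic
classes to cyclic subgroups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a Sylow $p$-subgroup of a finite group $G$. One calls $G$
$p$-nilpotent when it retracts onto $S$. This happens exactly when $G$
induces no more conjugations between subgroups of $S$ than $S$ does.
The property can also be read off from the restriction map in
cohomology: in degree one by Tate \cite{Tate}, in degree two by
Stammbach \cite{Stammbach}, in large degrees by Atiyah (see
\cite{Quillen}), up to $F$-isomorphism at odd primes by Quillen
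\cite{Quillen}, and in Morava $K$-theory by Brunetti \cite{Brunetti}.

The main result of Cantarero, Scherer and Viruel \cite{CSV} is that
these criteria, together with several others phrased in terms of
fusion, characterize nilpotency for the $p$-local finite groups of
Broto, Levi and Oliver \cite{BLO}. It is stated there in seven parts,
Theorems 3.2, 4.8, 5.4, 6.1, 6.2, 7.2 and 7.4 in the numbering of the
arXiv version. We prove all seven, without using any result of
\cite{CSV}.

We know of three earlier proofs of Tate's criterion in this setting.
The one in \cite{CSV} builds a retraction of classifying spaces by
obstruction theory. It then needs the stable element theorem and the
fact that the classifying space determines the fusion system. D\'iaz,
Glesser, Park and Stancu \cite{DGPS} adapt the transfer argument of
Gagola and Isaacs \cite{GI}, for which they use subsystems of $p$-power
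index and develop properties of their characteristic idempotents.
D\'iaz \cite{Diaz} constructs a spectral sequence for a strongly closed
subgroup and then follows Tate. Our proof is closest to \cite{GI} and
\cite{DGPS}, and we owe to them the idea of studying the hyperfocal
subgroup by transfer. The simplification is that no fusion system on
that subgroup is needed. The usual formula for the transfer, a sum over
the cycles of an element, makes sense for an invariant character of the
hyperfocal subgroup, and evaluating it proves the criterion. The same
evaluation gives Stammbach's criterion.

The remaining cohomological criteria are derived in \cite{CSV} from the
$K$-theory of $p$-local finite groups, the Atiyah--Hirzebruch spectral
sequence, Wilson's comparison of Morava $K$-theories, and Quillen's
description of prime ideals in cohomology. Benson, Grodal and Henke
\cite{BGH} obtain more general theorems on control of fusion in finite
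groups, again through Quillen's theory or through generalized
characters. Here each criterion is reduced to a few lines of
computation in the cohomology of a cyclic group. As a by-product,
Atiyah's condition only has to be checked in one suitable degree.

The seven theorems rest on two general facts about saturated fusion
systems, namely Alperin's fusion theorem and the existence of a
characteristic biset. For the fusion system of a group $G$, the biset
is $G$ itself. The criteria involving elements of small order also use
two textbook facts about $p$-groups, Lemmas \ref{coprime}(b) and
\ref{maximal}. All four results are used in \cite{CSV} as well.

\medskip

Section 1 records the background, and Section 2 contains the first
properties of nilpotent systems. The transfer computation and the
criteria in low degrees are in Section 3. Sections 4 and 5 treat the
criteria stated in terms of fusion. Section 6 covers high degrees and
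Morava $K$-theory, and Section 7 covers Quillen categories.

\section{Fusion systems, bisets and linking systems}

We collect here what is needed from \cite{BLO}, whose terminology we
use. Throughout, $\Ff$ is a saturated fusion system over a finite
$p$-group $S$. We assume $S\neq 1$, the other case being trivial. A
\emph{$p'$-automorphism} is an automorphism of order prime to $p$. We
call $Q\leq S$ an \emph{Alperin subgroup} if it is $\Ff$-centric,
$\Ff$-radical and fully normalized. Such a subgroup satisfies
\[
C_S(Q)\leq Q,\qquad O_p(\aut_\Ff(Q))=\Inn(Q),\qquad
\aut_S(Q)\in\Syl_p(\aut_\Ff(Q)).
\]
Alperin's fusion theorem \cite[Theorem A.10]{BLO} says that the groups
$\aut_\Ff(Q)$, for $Q$ an Alperin subgroup, generate $\Ff$ under
restriction and composition. Since a finite group is generated by a
Sylow $p$-subgroup and the elements of order prime to $p$, it can be
stated as follows.

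\begin{theorem}\label{alperin}
Every morphism in $\Ff$ is a composite of restrictions of inner
automorphisms of $S$ and of $p'$-automorphisms
$\alpha\in\aut_\Ff(Q)$ of Alperin subgroups $Q$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 5.5]{BLO}}]\label{biset}
There is a finite set $X$ with commuting free left and right actions
of $S$ which has the following properties.
\begin{itemize}
\item[(a)] For $x\in X$, put $P_x=\{u\in S\mid ux\in xS\}$. The
homomorphism $\phi_x\colon P_x\to S$ defined by $ux=x\phi_x(u)$ lies
in $\Ff$.
\item[(b)] For each $\phi\in\Hom_\Ff(P,S)$ there is a bijection
$\beta\colon X\to X$ such that $\beta(uxs)=\phi(u)\beta(x)s$ for all
$u\in P$, $x\in X$ and $s\in S$.
\item[(c)] The number $r=|X/S|$ is prime to $p$.
\end{itemize}
\end{theorem}

In a $p$-local finite group $(S,\Ff,\Ll)$, the centric linking system
$\Ll$ is a category on the $\Ff$-centric subgroups. It comes with a
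functor $\pi\colon\Ll\to\Ff$, the inclusion on objects, and with
monomorphisms $\delta_P\colon P\to\aut_\Ll(P)$, subject to three axioms.
\begin{itemize}
\item[(A)] The group $\delta_P(Z(P))$ acts freely on $\Mor_\Ll(P,Q)$,
and $\pi$ identifies the quotient with $\Hom_\Ff(P,Q)$.
\item[(B)] For $u\in P$, $\pi(\delta_P(u))$ is conjugation by $u$.
\item[(C)] For $f\in\Mor_\Ll(P,Q)$ and $u\in P$, we have
$f\circ\delta_P(u)=\delta_Q(\pi(f)(u))\circ f$.
\end{itemize}
Regarding a group as a category with one object, each $\delta_P$ is a
functor to $\Ll$. We write $Bi\colon BS\to|\Ll|$ for the map induced by
$\delta_S$. In any cohomology theory, a class $x$ on $BS$ is
\emph{stable} if $\phi^*x=x|_P$ for all $P\leq S$ and
$\phi\in\Hom_\Ff(P,S)$. We need only the easy inclusion in the stable
element theorem.

\begin{lemma}\label{stable}
Every class in the image of $Bi^*$ is stable.
\end{lemma}

\begin{proof}
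Let $Q$ be $\Ff$-centric and $\phi\in\Hom_\Ff(Q,S)$. By (C), a lift of
$\phi$ to $\Ll$ is a natural transformation from $\delta_Q$ to
$\delta_S\circ\phi$. So the homotopy class of $Bi\circ B\phi$ does not
depend on $\phi$. Restricting and composing as in
Theorem~\ref{alperin}, we get $Bi\circ B\phi\simeq Bi|_{BP}$ for every
$P\leq S$ and $\phi\in\Hom_\Ff(P,S)$.
\end{proof}

\section{Nilpotent systems and the hyperfocal subgroup}

This section settles the necessity of all the criteria and introduces
the subgroup which measures the failure of nilpotency.

\begin{definition}[\cite{KL,CSV}]
The fusion system $\Ff$, or a $p$-local finite group $(S,\Ff,\Ll)$, is
\emph{nilpotent} if $\Ff=\Ff_S(S)$, that is, if each of its morphisms
is conjugation by an element of $S$.
\end{definition}

\begin{proposition}\label{necessary}
If $(S,\Ff,\Ll)$ is nilpotent, then $Bi$ is a homotopy equivalence.
\end{proposition}

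\begin{proof}
For each object $P$, choose $\iota_P\in\Mor_\Ll(P,S)$ lifting the
inclusion. Any $f\in\Mor_\Ll(P,S)$ lifts conjugation by some $s\in S$,
so the axioms give $z\in Z(P)$ with
\[
f=\delta_S(s)\circ\iota_P\circ\delta_P(z)=\delta_S(sz)\circ\iota_P.
\]
By (A), $|\Mor_\Ll(P,S)|=|Z(P)|\,|S:C_S(P)|=|S|$. Hence
$s\mapsto\delta_S(s)\circ\iota_P$ is a bijection $S\to\Mor_\Ll(P,S)$.
This says that the functor $\delta_S$ has a left adjoint with unit
$\iota$, so it induces a homotopy equivalence.
\end{proof}

Consequently, for a nilpotent $p$-local finite group, $Bi$ induces an
isomorphism in every homology and cohomology theory. The conditions on
fusion that appear below hold in $\Ff_S(S)$ by inspection. \emph{From
now on we therefore prove only sufficiency.} Where a criterion asks for
an injection or a surjection, it is equivalent to ask for an
isomorphism, as is done in \cite{CSV}.

\begin{definition}
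Puig's \emph{hyperfocal subgroup} is
\[
N=\langle u^{-1}\alpha(u)\mid u\in P\leq S,\
\alpha\in\aut_\Ff(P)\text{ a $p'$-automorphism}\rangle .
\]
A function on $N$ or on $S$ is \emph{$\Ff$-invariant} if it takes equal
values on $\Ff$-conjugate elements, and \emph{$S$-invariant} if it
takes equal values on $S$-conjugate elements.
\end{definition}

Conjugation by $S$ permutes the generators, so $N$ is normal in $S$.
If $\alpha$ has order $m$ and $g=u^{-1}\alpha(u)$, cancellation gives
\begin{equation}\label{telescope}
g\,\alpha(g)\cdots\alpha^{m-1}(g)=u^{-1}\alpha^m(u)=1.
\end{equation}

\begin{lemma}\label{hyperfocal}
\leavevmode
\begin{itemize}
\item[(a)] For each $\phi\in\Hom_\Ff(P,S)$ there is $s\in S$ such that
$\phi(u)\equiv sus^{-1} \pmod N$ for all $u\in P$. In particular, $N$ is
closed under $\Ff$-conjugation, and $\Ff$ is nilpotent if $N=1$.
\item[(b)] Every $\Ff$-invariant homomorphism $\nu\colon N\to\F_p$ is
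zero.
\end{itemize}
\end{lemma}

\begin{proof}
The $p'$-automorphisms in $\Ff$ are the identity modulo $N$, so (a)
follows from Theorem~\ref{alperin}. For a generator $g$ of $N$,
applying $\nu$ to \eqref{telescope} gives $m\nu(g)=0$ with $m$ prime to
$p$. This proves (b).
\end{proof}

\section{Cohomological criteria in low degrees}

The criteria of Tate and Stammbach will both follow from
Proposition~\ref{transfer}. Recall that a homomorphism
$\lambda\colon P\to A$, with $P\leq S$ and $A$ abelian, has a transfer
$\tr_P^S\lambda\colon S\to A$. This is a homomorphism, given by
\begin{equation}\label{evaluation}
(\tr_P^S\lambda)(a)=\sum_h\lambda(h^{-1}a^{\ell(h)}h),
\end{equation}
where the cosets $hP$ represent the orbits of $\langle a\rangle$ on
$S/P$ and $\ell(h)$ is the length of the orbit of $hP$
\cite[Theorems 7.3.2 and 7.3.3]{Gorenstein}.

Fix a biset $X$ as in Theorem~\ref{biset} and representatives $x_j$ of
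its orbits $SxS$. Write $\phi_j\colon P_j\to S$ for $\phi_{x_j}$. Since
$\phi_{xs}(u)=s^{-1}\phi_x(u)s$, Lemma~\ref{hyperfocal}(a) lets us choose
the representatives so that
\[
u^{-1}\phi_j(u)\in N\qquad\text{for all $j$ and all $u\in P_j$.}
\]

\begin{proposition}\label{transfer}
Let $M$ be $N$ or $S$, and let $\mu\colon M\to A$ be an $S$-invariant
homomorphism to an abelian group. Then
$\lambda_j(u)=\mu(u^{-1}\phi_j(u))$ defines a homomorphism $P_j\to A$.
If
\[
w=\sum_j\tr_{P_j}^S\lambda_j\in\Hom(S,A),
\]
then $r\mu+w|_M$ is $\Ff$-invariant.
\end{proposition}

\begin{proof}
The first claim follows from the $S$-invariance of $\mu$ and the
identity
\[
(uv)^{-1}\phi_j(uv)=v^{-1}\bigl(u^{-1}\phi_j(u)\bigr)v\cdot
v^{-1}\phi_j(v).
\]

Let $a\in M$. For each orbit $O$ of $\langle a\rangle$ on $X/S$, choose
$x$ with $xS\in O$ and define $a_O\in S$ by $a^{|O|}x=xa_O$. This element
is $\Ff$-conjugate to $a^{|O|}$, so it lies in $M$. Another choice
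$a^kxs$ replaces it by $s^{-1}a_Os$. Thus
\[
T(a)=\sum_O\mu(a_O)
\]
is well defined. For $\phi\in\Hom_\Ff(\langle a\rangle,S)$, the bijection
$\beta$ of Theorem~\ref{biset}(b) carries the orbits of $a$ to those of
$\phi(a)$, and $\phi(a)^{|O|}\beta(x)=\beta(x)a_O$. Hence $T$ is
$\Ff$-invariant.

To compute $T$, identify $\coprod_jS/P_j$ with $X/S$ by
$hP_j\mapsto hx_jS$. Let $O$ be the orbit of $hx_jS$, let $\ell$ be its
length, and put $u=h^{-1}a^\ell h\in P_j\cap M$. Then
$a^\ell hx_j=hx_j\phi_j(u)$, so
\[
\mu(a_O)=\mu(\phi_j(u))=\mu(u)+\lambda_j(u)
=\ell\mu(a)+\lambda_j(h^{-1}a^\ell h).
\]
Summing over the orbits and using \eqref{evaluation}, we find
$T(a)=r\mu(a)+w(a)$.
\end{proof}

Tate's criterion, in its algebraic form, follows at once.

\begin{proposition}\label{tate}
If every homomorphism $S\to\F_p$ is $\Ff$-invariant, then $\Ff$ is
nilpotent.
\end{proposition}

\begin{proof}
Otherwise $N\neq1$, and $N$ has a subgroup of index $p$ which is normal
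in $S$. As $S$ acts trivially on the quotient, we get a nonzero
$S$-invariant homomorphism $\mu\colon N\to\F_p$. Now $r\mu+w|_N$ is
$\Ff$-invariant by Proposition~\ref{transfer}, and $w$ is so by
hypothesis. Thus $r\mu$ is $\Ff$-invariant and nonzero, contradicting
Lemma~\ref{hyperfocal}(b).
\end{proof}

For a finite $p$-group $P$, write $\widehat P=\Hom(P,\Q/\Z)$. We use the
natural identifications
\[
H^1(BP;\F_p)=\Hom(P,\F_p)\subseteq\widehat P
=H^2(BP;\Z)=H^2(BP;\Z\pcom).
\]
In particular, $\Ff$ is nilpotent if all elements of $\widehat S$ are
$\Ff$-invariant.

\begin{theorem}\label{low}
For a $p$-local finite group $(S,\Ff,\Ll)$, nilpotency is equivalent to
each of the following conditions.
\begin{itemize}
\item[(1)] $Bi^*$ is surjective on $H^1(-;\F_p)$.
\item[(2)] $Bi^*$ is surjective on $H^2(-;\F_p)$.
\item[(3)] $Bi_*$ is injective on $H_1(-;\F_p)$.
\item[(4)] $Bi_*$ is injective on $H_2(-;\F_p)$.
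\item[(5)] $Bi_*$ is bijective on $H_1(-;\Z\pcom)$.
\item[(6)] $Bi^*$ is surjective on $H^2(-;\Z\pcom)$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (1) and (6) suffice by Lemma~\ref{stable} and
Proposition~\ref{tate}. Conditions (3) and (4) are dual to (1) and (2),
and (5) implies (3) on tensoring with $\F_p$.

Assume (2), and let $I\leq\widehat S$ be the subgroup of $\Ff$-invariant
elements. Apply Proposition~\ref{transfer} to any $\mu\in\widehat S$, with
$M=S$. Reduction of coefficients embeds $\widehat P/p\widehat P$
naturally in $H^2(BP;\F_p)$, and the image of $\mu$ is stable. Therefore
$\lambda_j=\mu\circ\phi_j-\mu|_{P_j}$ lies in $p\widehat{P_j}$, and so
$w\in p\widehat S$. Hence $r\mu\in I+p\widehat S$. Since $r$ is prime to
$p$, the finite abelian $p$-group $\widehat S/I$ is $p$-divisible. It is
thus zero, and Proposition~\ref{tate} applies.
\end{proof}

The homotopical characterizations in \cite[Section 2]{CSV}, on which
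the arguments there depend, can now be deduced. We will not need them.

\begin{corollary}
Nilpotency of $(S,\Ff,\Ll)$ is equivalent to the existence of a homotopy
retraction of $BS\to|\Ll|\pcom$, and also to $|\Ll|\pcom\simeq BS$.
\end{corollary}

\begin{proof}
Both are necessary by Proposition~\ref{necessary}, since $BS$ is
$p$-complete. A retraction makes $Bi^*$ surjective, so it suffices. The
map $S\to\pi_1(|\Ll|\pcom)$ is always onto
\cite[Proposition 1.12]{BLO}. If $|\Ll|\pcom\simeq BS$, this map is
therefore bijective, so $BS\to|\Ll|\pcom$ is a homotopy equivalence and
has a retraction.
\end{proof}

\begin{remark}
The relative form of Tate's theorem in \cite{DGPS} also follows. For an
$S$-invariant homomorphism $\mu\colon N\to\F_p$,
Proposition~\ref{transfer} and Lemma~\ref{hyperfocal}(b) give
$r\mu=-w|_N$, so $\mu$ extends to $S$. If $N_0<N$ is normal in $S$, we
can choose $\mu\neq0$ vanishing on $N_0$. Its extension vanishes on
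$N_0\Phi(S)$, whence $N_0\Phi(S)<N\Phi(S)$. Applied to the hyperfocal
subgroup of a saturated subsystem over $S$, this is the difficult
implication of \cite[Theorem T]{DGPS}.
\end{remark}

\section{Criteria in terms of fusion}

We turn to the criteria of Huppert and Frobenius, and then to a
refinement which involves only elements of small order. Deducing the
Frobenius criterion from the fusion theorem is standard, see
\cite{Linckelmann,CSV}.

\begin{theorem}\label{global}
Nilpotency of $\Ff$ is equivalent to each of the following conditions.
\begin{itemize}
\item[(1)] Any two $\Ff$-conjugate elements of $S$ are $S$-conjugate.
\item[(2)] For a given $n>1$, any two $\Ff$-conjugate $n$-tuples of
commuting elements of $S$ are $S$-conjugate.
\item[(3)] $\aut_\Ff(P)$ is a $p$-group for all $P\leq S$.
\item[(4)] $\aut_\Ff(P)$ is a $p$-group for all $\Ff$-centric $P\leq S$.
\end{itemize}
\end{theorem}

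\begin{proof}
Constant tuples show that (2) implies (1), which suffices by
Proposition~\ref{tate}. Condition (3) implies (4), which suffices by
Theorem~\ref{alperin}.
\end{proof}

Call $a$ a \emph{$\Ca_p$-element} if $a^p=1$ for $p$ odd, or $a^4=1$ for
$p=2$. To say that $S$ \emph{controls fusion of $\Ca_p$-subgroups} means
that any two $\Ff$-conjugate $\Ca_p$-elements are $S$-conjugate.

\begin{lemma}\label{coprime}
A $p'$-automorphism $\alpha$ of a finite $p$-group $P$ is the identity
in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha$ fixes $u^{-1}\alpha(u)$ for all $u\in P$;
\item[(b)] $\alpha$ fixes all $\Ca_p$-elements of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), equation \eqref{telescope} reads $g^m=1$, so $g=1$. Case
(b) is the classical \cite[Satz IV.5.12]{Huppert}.
\end{proof}

The next proof is a shortened form of the argument of
Gonz\'alez-S\'anchez \cite{GS}, which is also followed in \cite{CSV}.

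\begin{theorem}\label{control}
The fusion system $\Ff$ is nilpotent exactly when $S$ controls fusion of
$\Ca_p$-subgroups.
\end{theorem}

\begin{proof}
Suppose that $S$ controls this fusion and that $\Ff$ is not nilpotent.
By Theorem~\ref{alperin} there is a $p'$-automorphism
$1\neq\alpha\in\aut_\Ff(P)$, and we take $|P|$ minimal. Then $\alpha$ is
trivial on every proper $\alpha$-invariant subgroup of $P$. By
Lemma~\ref{coprime}(b), $P$ is generated by its $\Ca_p$-elements.

Let $Z_l(S)$ be the first term of the upper central series containing
$P$, and put $K=P\cap Z_{l-1}(S)<P$. A $\Ca_p$-element $a\in P$ is
$S$-conjugate to $\alpha(a)$, so $\alpha(a)\equiv a\pmod{Z_{l-1}(S)}$. As
these elements generate $P$, we have $u^{-1}\alpha(u)\in K$ for all
$u\in P$. In particular $K$ is $\alpha$-invariant, so $\alpha$ fixes it
pointwise. Lemma~\ref{coprime}(a) gives the contradiction $\alpha=1$.
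\end{proof}

\section{Quillen's criterion on normal subgroups}

We now prove the $p$-local form of \cite[Theorem 1.5]{Quillen}. In place
of the induction over quotient and normalizer systems in \cite{CSV}, we
use a familiar argument for normality in fusion systems, compare
\cite[Section I.4]{AKO}. The last step is a special case of Blackburn's
theorem \cite{Blackburn}. As in \cite{CSV}, the following result of
Alperin is needed.

\begin{lemma}[{\cite{Alperin}, \cite[Satz III.12.1]{Huppert}}]
\label{maximal}
Let $p$ be odd and let $V$ be maximal among the elementary abelian
normal subgroups of $S$. Then $V$ contains every element of order $p$
in $C_S(V)$.
\end{lemma}

Recall that a subgroup is \emph{weakly closed} in $\Ff$ when it is its
only $\Ff$-conjugate.

\begin{theorem}\label{normal}
For $p$ odd, $\Ff$ is nilpotent exactly when each elementary abelian
normal subgroup $V$ of $S$ is weakly closed and has $\aut_\Ff(V)$ of
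$p$-power order.
\end{theorem}

\begin{proof}
Take $V$ as in Lemma~\ref{maximal}, with a chain $1=V_0<\dots<V_k=V$ of
normal subgroups of $S$ such that $[S,V_j]\leq V_{j-1}$. Let $Q$ be an
Alperin subgroup. We show by induction that it contains each $V_j$.

Suppose that $V_{j-1}\leq Q$. By weak closure, $\aut_\Ff(Q)$ preserves
the chain $V_0\leq\dots\leq V_{j-1}\leq Q$. The elements acting trivially
on all its factors form a normal subgroup $\Gamma$. Applying
Lemma~\ref{coprime}(a) successively along the chain shows that $\Gamma$
is a $p$-group, so $\Gamma\leq\Inn(Q)$. Since $V$ is abelian and
$[Q,V_j]\leq V_{j-1}$, the group $V_j$ normalizes $Q$ and acts on it
through $\Gamma$. Hence $V_j\leq QC_S(Q)=Q$.

Thus $V\leq Q$. A $p'$-automorphism $\alpha\in\aut_\Ff(Q)$ preserves $V$,
and fixes it pointwise because $\aut_\Ff(V)$ is a $p$-group. By Lemmas
\ref{maximal} and \ref{coprime}(b), it fixes $C_Q(V)$ pointwise. For
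$u\in Q$ and $v\in V$ we have
\[
\alpha(u)v\alpha(u)^{-1}=\alpha(uvu^{-1})=uvu^{-1},
\]
so $u^{-1}\alpha(u)\in C_Q(V)$. Then $\alpha=1$ by
Lemma~\ref{coprime}(a), and $\Ff$ is nilpotent by Theorem~\ref{alperin}.
\end{proof}

\section{Cohomological criteria in high degrees}

The criteria of Atiyah, Quillen and Brunetti are obtained by
restricting to cyclic subgroups. Let $C\neq1$ be a cyclic $p$-group,
$\omega$ a faithful linear character of $C$, and $t=c_1(\omega)$. Recall
that $H^*(BC;\Z)=\Z[t]/(|C|t)$, and that multiplication by $t$ is an
isomorphism $H^m(BC;R)\to H^{m+2}(BC;R)$ for $m\geq1$ and any
coefficients $R$. A complex representation of $C$ containing $\omega^j$
with multiplicity $m_j$ has total Chern class
\begin{equation}\label{chern}
\prod_{j=0}^{|C|-1}(1+jt)^{m_j}.
\end{equation}

Put $d=(p-1)|S|/p$, and let $z\in H^{2d}(BS;\Z)$ be the $d$th Chern class
of the regular representation of $S$. The use of these classes goes
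back to Venkov, see \cite{Kahn}.

\begin{lemma}\label{regular}
For a monomorphism $\psi\colon C\to S$, the class $\psi^*z$ does not
depend on $\psi$, and it is a multiple of $t^d$ by an integer prime
to $p$.
\end{lemma}

\begin{proof}
The regular representation of $S$ pulls back to $|S|/|C|$ copies of that
of $C$, whatever $\psi$ is. Modulo $p$, the product \eqref{chern} is
then $(1-t^{p-1})^{|S|/p}=1-t^d$.
\end{proof}

\begin{theorem}\label{high}
For a $p$-local finite group $(S,\Ff,\Ll)$, nilpotency is equivalent to
each of the following conditions, where $p$ is assumed odd in the last.
\begin{itemize}
\item[(1)] $Bi^*$ is surjective on $H^{2dk+1}(-;\F_p)$ for some
$k\geq0$.
\item[(2)] $Bi^*$ is surjective on $H^{2dk+2}(-;\Z\pcom)$ for some
$k\geq0$.
\item[(3)] Every $x\in H^{\mathrm{even}}(BS;\F_p)$ has a power $x^q$,
$q\geq1$, in the image of $Bi^*$.
\end{itemize}
In particular, nilpotency is equivalent to $Bi^*$ being an isomorphism
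in all sufficiently large degrees, with coefficients in $\F_p$ or in
$\Z\pcom$.
\end{theorem}

In (3), $x$ need not be homogeneous. If one takes $q$ to be a power of
$p$, as in \cite[Theorem 6.1]{CSV}, it is enough to test homogeneous
classes, since the $p$th power map is additive.

\begin{proof}
Under (1) let $x\in H^1(BS;\F_p)$, and under (2) let
$x\in H^2(BS;\Z\pcom)=\widehat S$. In both cases $xz^k$ is stable. For a
cyclic subgroup $C\neq1$ and $\phi\in\Hom_\Ff(C,S)$, Lemma~\ref{regular}
gives
\[
(\phi^*x-x|_C)\,t^{dk}=0,
\]
and so $\phi^*x=x|_C$. Thus $x$, viewed as a homomorphism on $S$, is
$\Ff$-invariant. Proposition~\ref{tate} shows that $\Ff$ is nilpotent.

Assume (3). Let $C=\langle a\rangle\leq S$ have order $p$, let
$\phi\in\Hom_\Ff(C,S)$, and let $\rho$ be a complex representation of
$S$. Denote by $m_j$ and $m'_j$ the multiplicities of $\omega^j$ in
$\rho|_C$ and $\rho\circ\phi$. Some power $c(\rho)^q$ of the mod $p$ total
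Chern class is stable, so
\[
\prod_{j=1}^{p-1}(1+jt)^{qm_j}=\prod_{j=1}^{p-1}(1+jt)^{qm'_j}
\qquad\text{in }\F_p[t].
\]
Unique factorization gives $m_j=m'_j$ for $j\neq0$, and comparing
dimensions gives $m_0=m'_0$. Every character of $S$ therefore takes the
same value at $a$ and $\phi(a)$, so these elements are $S$-conjugate.
As $p$ is odd, Theorem~\ref{control} applies.
\end{proof}

For Morava $K$-theory we use the Euler class $e(\chi)\in K(n)^2(BP)$ of
the line bundle defined by $\chi\in\widehat P$. It is natural in $P$,
$e(0)=0$, and $e(\chi+\chi')=F(e(\chi),e(\chi'))$ for a formal group law
$F$ with $p$-series $v_ny^{p^n}$, where $v_n$ is a unit. For $C$ cyclic
of order $p^b$ and any faithful $\omega\in\widehat C$, the Gysin sequence
gives the standard formula
\[
K(n)^*(BC)=K(n)^*[y]/(y^{p^{nb}}),\qquad y=e(\omega),
\]
see \cite[Section 5]{HKR}.

\begin{theorem}\label{morava}
Let $n\geq1$. A $p$-local finite group $(S,\Ff,\Ll)$ is nilpotent exactly
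when $Bi^*\colon K(n)^*(|\Ll|)\to K(n)^*(BS)$ is surjective.
\end{theorem}

\begin{proof}
We first check that $e$ is injective on $\widehat C$, for $C$ cyclic of
order $p^b$. A nonzero element has the form $p^f\omega$ with $\omega$
faithful and $f<b$. Its Euler class is a unit times
$e(\omega)^{p^{nf}}$, which is nonzero. If $e(\chi)=e(\chi')$, then
$e(\chi-\chi')=F(e(\chi'),e(-\chi'))=0$, and so $\chi=\chi'$.

Now let $\chi\in\widehat S$. If $Bi^*$ is surjective, then $e(\chi)$ is
stable, so $e(\chi\circ\phi)=e(\chi|_C)$ for all cyclic $C\leq S$ and
$\phi\in\Hom_\Ff(C,S)$. Hence $\chi$ is $\Ff$-invariant, and
Proposition~\ref{tate} applies.
\end{proof}

\section{Equivalences of Quillen categories}

The Quillen categories $\varepsilon_S$ and $\varepsilon_\Ff$ are the full
subcategories of $\Ff_S(S)$ and $\Ff$ on the elementary abelian
subgroups. An equivalence $\Psi$ between them is \emph{isotypical} if
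there are group isomorphisms $V\cong\Psi(V)$, natural in $V$. As in
\cite{CSV}, a ring homomorphism is an \emph{$F$-isomorphism} if its kernel
consists of nilpotent elements and its image contains a positive power
of each element of the target.

\begin{theorem}\label{categories}
For a $p$-local finite group $(S,\Ff,\Ll)$ with $p$ odd, nilpotency is
equivalent to each of the following conditions.
\begin{itemize}
\item[(1)] There is an isotypical equivalence between $\varepsilon_S$
and $\varepsilon_\Ff$.
\item[(2)] $Bi^*$ is an $F$-isomorphism on $H^*(-;\F_p)$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (2) implies condition (3) of Theorem~\ref{high}. Assume (1),
and consider in each category the pairs $(V,a)$ with $V$ of order $p$
and $a$ a generator of $V$. An isotypical equivalence induces a
bijection between their isomorphism classes. So the elements of order
$p$ in $S$ form as many $S$-conjugacy classes as $\Ff$-conjugacy classes.
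The first partition refines the second, hence they coincide, and
Theorem~\ref{control} applies.
\end{proof}

\begin{thebibliography}{DGPS11}

\bibitem[Alp64]{Alperin}
J.~L. Alperin.
Centralizers of abelian normal subgroups of $p$-groups.
{\em J. Algebra}, 1:110--113, 1964.

\bibitem[AKO11]{AKO}
M.~Aschbacher, R.~Kessar, and B.~Oliver.
{\em Fusion systems in algebra and topology}.
London Math. Soc. Lecture Note Series 391. Cambridge University Press, 2011.

\bibitem[BGH14]{BGH}
D.~J. Benson, J.~Grodal, and E.~Henke.
Group cohomology and control of $p$-fusion.
{\em Invent. Math.}, 197:491--507, 2014.

\bibitem[Bla66]{Blackburn}
N.~Blackburn.
Automorphisms of finite $p$-groups.
{\em J. Algebra}, 3:28--29, 1966.

\bibitem[BLO03]{BLO}
C.~Broto, R.~Levi, and B.~Oliver.
The homotopy theory of fusion systems.
{\em J. Amer. Math. Soc.}, 16:779--856, 2003.

\bibitem[Bru98]{Brunetti}
M.~Brunetti.
A new cohomological criterion for the $p$-nilpotence of groups.
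{\em Canad. Math. Bull.}, 41:20--22, 1998.

\bibitem[CSV14]{CSV}
J.~Cantarero, J.~Scherer, and A.~Viruel.
Nilpotent $p$-local finite groups.
{\em Ark. Mat.}, 52:203--225, 2014. arXiv:1107.5158.

\bibitem[Dia14]{Diaz}
A.~D\'iaz Ramos.
A spectral sequence for fusion systems.
{\em Algebr. Geom. Topol.}, 14:349--378, 2014.

\bibitem[DGPS11]{DGPS}
A.~D\'iaz, A.~Glesser, S.~Park, and R.~Stancu.
Tate's and Yoshida's theorems on control of transfer for fusion systems.
{\em J. Lond. Math. Soc.}, 84:475--494, 2011.

\bibitem[GI08]{GI}
S.~M. Gagola, Jr. and I.~M. Isaacs.
Transfer and Tate's theorem.
{\em Arch. Math.}, 91:300--306, 2008.

\bibitem[GS10]{GS}
J.~Gonz\'alez-S\'anchez.
A $p$-nilpotency criterion.
{\em Arch. Math.}, 94:201--205, 2010.

\bibitem[Gor80]{Gorenstein}
D.~Gorenstein.
{\em Finite groups}. Chelsea, New York, second edition, 1980.

\bibitem[HKR00]{HKR}
M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel.
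Generalized group characters and complex oriented cohomology theories.
{\em J. Amer. Math. Soc.}, 13:553--594, 2000.

\bibitem[Hup67]{Huppert}
B.~Huppert.
{\em Endliche Gruppen I}. Springer, Berlin, 1967.

\bibitem[Kah99]{Kahn}
B.~Kahn.
Les classes de Chern modulo $p$ d'une repr\'esentation r\'eguli\`ere.
{\em Doc. Math.}, 4:167--178, 1999.

\bibitem[KL08]{KL}
R.~Kessar and M.~Linckelmann.
$ZJ$-theorems for fusion systems.
{\em Trans. Amer. Math. Soc.}, 360:3093--3106, 2008.

\bibitem[Lin07]{Linckelmann}
M.~Linckelmann.
Introduction to fusion systems.
In {\em Group representation theory}, pages 79--113. EPFL Press, 2007.

\bibitem[Qui71]{Quillen}
D.~Quillen.
A cohomological criterion for $p$-nilpotence.
{\em J. Pure Appl. Algebra}, 1:361--372, 1971.

\bibitem[Sta77]{Stammbach}
U.~Stammbach.
Another homological characterisation of finite $p$-nilpotent groups.
{\em Math. Z.}, 156:209--210, 1977.

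\bibitem[Tat64]{Tate}
J.~Tate.
Nilpotent quotient groups.
{\em Topology}, 3(suppl. 1):109--111, 1964.

\end{thebibliography}

\end{document}
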